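\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\title{Strict univalent completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which fibrations in a right proper Cisinski model category embed in a univalent fibration, and show that the embedding can always be made strict. A Cisinski model category has strict univalent universes with realignment if and only if it is right proper and presents an $\infty$-topos. We also show that a presentable $\infty$-category with object classifiers is an $\infty$-topos, without assuming that its colimits are universal.
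\end{abstract}

\maketitle

\section{Introduction}

A fibration is univalent if paths in its base amount to equivalences between its fibres. Van den Berg and Moerdijk \cite{BM} proved that every Kan fibration is a homotopy pullback, along a monomorphism, of a univalent one, which is small or universal when the given fibration is. Their result has since been extended in two directions. Up to homotopy, univalent completions exist in $\infty$-toposes and related settings \cite{GK,Mar1,Ste,Uem}, and by a theorem of Rezk \cite[Theorem 6.1.6.8]{HTT} object classifiers characterise the $\infty$-toposes among presentable $\infty$-categories with universal colimits. Type theory asks for more, namely a univalent fibration of which every small fibration is a \emph{strict} pullback. After the constructions in \cite{Cis14,KL,Shu15}, the most general result of this kind is Shulman's \cite{Shu19}. It applies to right proper Cisinski model categories which are simplicial, are simplicially locally cartesian closed, and whose fibrations are described by a locally representable and relatively acyclic notion of fibred structure. Recent work \cite{CRS,Mar2,Pet} takes its strict universes from that theorem.

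In this paper we replace these sufficient conditions by necessary and sufficient ones. A fibration in a right proper Cisinski model category has a univalent completion precisely when its groupoid of equivalences is effective, and the completion can then be chosen small and strict (Theorem \ref{completion}). An arbitrary Cisinski model category has strict univalent universes with realignment precisely when it is right proper and presents an $\infty$-topos (Theorem \ref{universes}). Thus every right proper Cisinski presentation of an $\infty$-topos has such universes, with no enrichment or fibred structure required. Finally, a presentable $\infty$-category is an $\infty$-topos precisely when every map has a univalent completion which also classifies the terminal object (Theorem \ref{recognition}). In particular, universality of colimits is a redundant hypothesis in Rezk's theorem.

The proofs rest on two observations. The first is that a map which is, cell by cell, a fibration equivalent to a given fibration is itself a fibration. This lets us build universes without any description of the fibrations. The second is that an essentially surjective right adjoint between presentable $\infty$-categories is an equivalence as soon as it lifts equivalences. This gives both right properness and universality of colimits. Beyond these we use only standard facts about model categories and $\infty$-categories, recalled in the next section.

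\section{Notation and background on model categories}

This section collects our conventions on model categories, size and $\infty$-categories.

\subsection{Cisinski model categories}
A \emph{Cisinski model category} is a Grothendieck topos $\E$ with a cofibrantly generated model structure whose cofibrations are the monomorphisms. We fix sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations. For $q\colon Y\to X$ and $A\to X$ we write $q_A\colon Y_A\to A$ for the pullback. By Ken Brown's lemma, weak equivalences between fibrations over $X$ are stable under such pullbacks. The subobject classifier $L$ is injective and has two disjoint points $0$ and $1$. Hence $T\times L\to T$ is a trivial fibration, and $T\times L$ is a cylinder on $T$.

A \emph{cell presentation} of a monomorphism $X_0\to X$ is a continuous well-ordered chain $(X_\alpha)$ with union $X$, in which $X_{\alpha+1}=X_\alpha\cup_{A_\alpha}B_\alpha$ for monomorphisms $A_\alpha\to B_\alpha$. The maps $B_\alpha\to X$ are the \emph{cells}. Every monomorphism $A\to B$ is a retract, under $A$, of one with a cell presentation by maps in $I$. Colimits in $\E$ are stable under pullback. Moreover, coproducts, pushouts along monomorphisms \cite{LS} and unions of chains are van Kampen: given a map of such diagrams whose naturality squares are pullbacks, each component is a pullback of the map of colimits.

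We often use \emph{homotopy extension}: if $i\colon A\to B$ is a cofibration and $T$ is fibrant, then a map $A\to T$ homotopic to $fi$ extends to a map $B\to T$ homotopic to $f$.

\subsection{Small maps}
Fix a small site for $\E$ and a regular cardinal $\kappa$. A map $Y\to X$ is \emph{$\kappa$-small}, or just \emph{small}, if all fibres of all the functions $Y(c)\to X(c)$ have cardinality less than $\kappa$. Small maps are closed under pullback and composition, and $f$ is small if $gf$ is. Up to isomorphism there is only a set of them over a given base. We call $\kappa$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] A map is small if its pullbacks along a jointly epimorphic family are small.
\item[(b)] For a monomorphism $j$, the right adjoint $j_*$ of $j^*$ preserves small maps.
\item[(c)] If $A\to B$ is in $J$ and $Y\to A$ is small, then $Y\to B$ factors as a trivial cofibration followed by a small fibration.
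\end{enumerate}

\begin{lemma}\label{admissible}
There is a cardinal $\lambda$ such that a regular $\kappa>\lambda$ is admissible whenever $\nu^\lambda<\kappa$ for all $\nu<\kappa$. This includes $(2^\mu)^+$ for all $\mu\geq\lambda$, and all inaccessibles above $\lambda$. For simplicial sets, every uncountable regular cardinal is admissible.
\end{lemma}

\begin{proof}
The \emph{size} of a presheaf $X$ is the cardinality of $\coprod_cX(c)$. Let $\lambda$ be an infinite bound for the number of arrows of the site, the cardinality of $J$, and the sizes of the objects occurring in $J$. A product of at most $\lambda$ sets of cardinality less than $\kappa$ has cardinality less than $\kappa$. In (a), a fibre over $x\in X(c)$ embeds in such a product, indexed by a covering sieve on which $x$ lifts to the family. In (b) it embeds in such a product, indexed by the sieve on which $x$ lies in the domain of $j$.

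In (c), choose $\mu<\kappa$ with $\mu^\lambda=\mu\geq2$ bounding the sizes of $Y$ and $B$. Sheafification preserves the bound $\mu$, and an object occurring in $J$ is $\lambda^+$-presentable and has at most $\mu$ maps to an object of size at most $\mu$. So the small object argument of length $\lambda^+\leq\mu$ stays within this bound.

For simplicial sets, epimorphisms are surjective in each degree, the products in (b) can be taken finite, and $J$ is a countable set of maps between finite simplicial sets.
\end{proof}

\subsection{Underlying $\infty$-categories}
A combinatorial model category $\E$ has a presentable underlying $\infty$-category $\E_\infty$. Arrows of $\E_\infty$ are modelled by the category of arrows of $\E$ with levelwise cofibrations and weak equivalences \cite[Section 1.3.4]{HA}; the fibrant arrows are the fibrations with fibrant base. We say that $q$ is a \emph{homotopy pullback} of $\pi$ if there is a cartesian square $q\to\pi$ in $\E_\infty$. If $\E$ is a right proper Cisinski model category, then strict pullbacks of fibrations are homotopy pullbacks, and colimits in $\E_\infty$ are universal \cite[Section 7]{GK}.

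For a presentable $\infty$-category $\C$ the following are equivalent \cite[Theorems 6.1.0.6 and 6.1.3.9]{HTT}: $\C$ is an $\infty$-topos; the functor $X\mapsto\C_{/X}$ sends colimits to limits; colimits are universal, coproducts are disjoint, and every groupoid object is \emph{effective}, that is, is the \v{C}ech nerve of the map to its colimit. We call $\E$ a \emph{model topos} if $\E_\infty$ is an $\infty$-topos.

\section{Fibration properties of Cisinski model categories}

We need two ways of producing fibrations. Neither requires right properness.

\begin{theorem}\label{fibrations}
Let $\E$ be a Cisinski model category.
\begin{enumerate}
\item[(i)] \textup{(``Gluing'')} Let $\emptyset\to X$ have a cell presentation, let $Z\to X$ be a fibration, and let $w\colon Y\to Z$ be a map over $X$. Suppose that for each cell $B\to X$ the map $Y_B\to B$ is a fibration and $w_B$ is a weak equivalence. Then $Y\to X$ is a fibration and $w$ is a weak equivalence.
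\item[(ii)] \textup{(``Equivalence extension'')} Let $A\subseteq B$, let $Y\to A$ and $Z\to B$ be fibrations, and let $u\colon Y\to Z_A$ be a weak equivalence over $A$. Then $u$ is the restriction to $A$ of a weak equivalence $\bar u\colon\bar Y\to Z$ between fibrations over $B$. If $\kappa$ is admissible and the two given fibrations are small, then so is $\bar Y\to B$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is known. It goes back to the proof of univalence by Voevodsky and Joyal \cite{KL}; see also \cite{Sat,Shu15}. We repeat the argument to show that it needs no further hypotheses. Part (i) replaces the locality of fibrations, or of fibration structures, in earlier constructions. Shulman deduces descent from such locality \cite[Theorem 6.4]{Shu19}, and (i) will let us argue in the opposite direction.
\end{remark}

\begin{proof}[Proof of (i)]
After factoring $w$ as a monomorphism followed by a trivial fibration, we may assume that $w$ is an inclusion. The subobjects $Z^\alpha=Y\cup Z_{X_\alpha}$ form a continuous chain from $Y$ to $Z$. Fix $\alpha$ and write $A\to B$ for $A_\alpha\to B_\alpha$. Since $Y_B\to Z_B$ is a weak equivalence between fibrations over $B$, the map $Y_A\to Z_A$ is a trivial cofibration. So is its pushout $Y_B\to Y_B\cup Z_A$, and hence, by two-out-of-three, so is
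\[ k\colon Y_B\cup Z_A\longrightarrow Z_B. \]
Colimits being stable under pullback, $Z_{X_{\alpha+1}}$ is obtained from $Z_{X_\alpha}$ by attaching $Z_B$ along $Z_A$, and its subobject $Y_{X_{\alpha+1}}\cup Z_{X_\alpha}$ is obtained by attaching $Y_B\cup Z_A$. Therefore $Z^\alpha\to Z^{\alpha+1}$ is a pushout of $k$. It follows that $w$ is a trivial cofibration.

Next we construct compatible retractions $r_\alpha\colon Z^\alpha\to Y$ over $X$. Only the successor step needs an argument. The composite $Y_B\cup Z_A\to Z^\alpha\to Y$ and the projection to $B$ define a map $Y_B\cup Z_A\to Y_B$ over $B$. As $Y_B\to B$ is a fibration, this map extends along $k$, and the extension defines $r_{\alpha+1}$. Thus $Y\to X$ is a retract of the fibration $Z\to X$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $j\colon Z_A\to Z$ be the inclusion and put $\bar u=j_*u\colon\bar Y\to Z$. This restricts to $u$, and the assertion about size follows from (b). A map $T\to\bar Y$ is a map $T\to Z$ together with a lift of $T_A\to Z_A$ to $Y$. So the construction for a composite $Y\to Y'\to Z_A$ can be performed in two steps, and we may assume that $u$ is a trivial fibration or a trivial cofibration. In the first case $\bar u$ is a trivial fibration, because $j^*$ preserves monomorphisms.

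In the second case $\bar Y\subseteq Z$. A trivial cofibration between fibrant objects of $\E/A$ is a strong deformation retract. So there is a homotopy $H\colon Z_A\times L\to Z_A$ over $A$, constant on $Y$, from the identity to a map with values in $Y$. The identity of $Z$, the homotopy $H$ and the constant homotopy on $\bar Y$ together define a map to $Z$ from the domain of
\[ (Z\times\{0\})\cup\big((Z_A\cup\bar Y)\times L\big)\longrightarrow Z\times L. \]
This inclusion is a trivial cofibration, so the map extends to $\bar H\colon Z\times L\to Z$ over $B$. Now $\bar H_1$ sends $Z_A$ into $Y$, and hence sends $Z$ into $\bar Y$. Thus $\bar Y$ is a deformation retract of $Z$ over $B$, which proves both assertions.
\end{proof}

\section{Universal fibrations and univalence}

For a presentable $\infty$-category $\C$, let $\Ob$ be the presheaf of large spaces sending $X$ to the maximal subgroupoid of $\C_{/X}$. A map $\pi\colon\tilde V\to V$ determines a map of presheaves $V\to\Ob$.

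\begin{definition}
The map $\pi$ is \emph{univalent} if $V\to\Ob$ is a monomorphism. Equivalently, for every map $q$ the space of cartesian squares $q\to\pi$ is empty or contractible. A fibration in $\E$ is univalent if its image in $\E_\infty$ is.
\end{definition}

For fibrations with fibrant base in a right proper Cisinski model category this agrees with Voevodsky's notion \cite[Propositions 3.8 and 7.12]{GK}. A pullback of a univalent map along a monomorphism is again univalent.

\begin{definition}
A fibration $p'$ has \emph{realignment} for a class of fibrations if, for each $q\colon Y\to B$ in the class and each $A\subseteq B$, every strict pullback square $q_A\to p'$ extends to a strict pullback square $q\to p'$.
\end{definition}

Taking $A=\emptyset$ shows that every member of the class is then a strict pullback of $p'$. Realignment is the property of universes used in \cite{GSS,KL,Shu15,Shu19}. As in \cite{BM}, a small fibration is \emph{universal} if every small fibration is a homotopy pullback of it, and \emph{strictly universal} if every small fibration is a strict pullback of it.

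We first deal with completion up to homotopy. Suppose that colimits in $\C$ are universal. Then $X\times_\Ob X'$ is representable for all $X,X'\to\Ob$, by the object of equivalences between the two families \cite[Section 2]{GK}. So for $p\colon E\to U$ the \v{C}ech nerve of $U\to\Ob$ is a groupoid $\G(p)$ in $\C$, the \emph{groupoid of equivalences} of $p$. We write $B\G(p)$ for its colimit. The construction in the next proposition is that of \cite{BM}; compare \cite{Mar1,Ste}. The proof of (ii) adapts the usual argument that descent makes groupoids effective \cite[Section 6.1.3]{HTT}.

\begin{proposition}\label{groupoids}
Let $\C$ be presentable with universal colimits.
\begin{enumerate}
\item[(i)] A map $p$ is a pullback of a univalent map if and only if $\G(p)$ is effective. The univalent map can then be chosen with base $B\G(p)$.
\item[(ii)] This is the case for all $p$ if and only if all groupoids in $\C$ are effective.
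\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $G_\bullet=\G(p)$. The augmentation $G_\bullet\to\Ob$ is a cartesian transformation $E_\bullet\to G_\bullet$ with $E_0=E$. Let $\pi\colon\tilde V\to V$ be its colimit. If $G_\bullet$ is effective, then $U\times_VE_n\simeq G_{n+1}\times_{G_n}E_n\simeq E_{n+1}$, so
\[ U\times_V\tilde V\simeq\colim_nE_{n+1}\simeq E. \]
Hence $E_\bullet\to G_\bullet$ is the pullback of $\pi$, and the augmentation factors through $V\to\Ob$. The diagonal $V\to V\times_\Ob V$ therefore pulls back along $U\times U\to V\times V$ to the identity of $G_1$. Since $V\times V=\colim_{m,n}G_m\times G_n$ and colimits are universal, the diagonal is an equivalence. So $\pi$ is univalent.

Conversely, if $p$ is the pullback of a univalent map along $U\to V$, then $G_\bullet$ is the \v{C}ech nerve of $U\to V$. Let $Q$ be its colimit. The nerve splits after pullback to $U$, so $Q\times_VU\simeq U$, and hence $Q\times_VQ\simeq Q$. Thus $Q\to V$ is a monomorphism and $U\times_QU\simeq G_1$.

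(ii) One implication follows from (i). For the other, let $H_\bullet$ be a groupoid with colimit $Q$. The components of the cartesian transformation $H_{\bullet+1}\to H_\bullet$ are pullbacks of $H_1\to H_0$, and hence of a univalent map with base $V$. So the corresponding cocone $H_\bullet\to\Ob$ factors through $V$, and then through $Q$. This gives a map $P\to Q$ whose pullback to $H_\bullet$ is $H_{\bullet+1}$. By universality $P\simeq\colim H_{\bullet+1}\simeq H_0$, so $H_1\simeq H_0\times_QH_0$.
\end{proof}

For the rest of this section, fix a Cisinski model category $\E$, an admissible cardinal, and a fibration $\pi\colon\tilde V\to V$ with fibrant base. A \emph{marking} of a fibration $q\colon Y\to X$ is a commutative square $q\to\pi$ for which $Y\to X\times_V\tilde V$ is a weak equivalence. A marking of $q$ restricts to a marking of any pullback of $q$. The following construction is a small object argument of the kind used in \cite{GSS,Shu15,Shu19}, applied to marked fibrations.

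\begin{proposition}\label{generic}
Let $p\colon E\to U$ be a small marked fibration. There are a small marked fibration $p'\colon E'\to U'$ and a strict pullback square $p\to p'$ over $\pi$, with $U\to U'$ a monomorphism, such that the following hold.
\begin{enumerate}
\item[(i)] If $q\colon Y\to B$ is a small marked fibration and $A\subseteq B$, then every pullback square $q_A\to p'$ over $\pi$ extends to a pullback square $q\to p'$ over $\pi$.
\item[(ii)] Let $g\colon U'\to V$ be the base of the marking. A lifting problem
\[ \xymatrix{ A\ar[r]^a\ar[d] & U'\ar[d]^g\\ B\ar[r]_f\ar@{.>}[ur] & V } \]
with $A\subseteq B$ has a solution if there are a small fibration $Z\to B$ and a weak equivalence $v\colon Z\to f^*\tilde V$ over $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a regular $\theta$ such that the domains of the maps in $I$ are $\theta$-presentable. We define a continuous chain of arrows $p_\alpha\colon E_\alpha\to U_\alpha$ over $\pi$, for $\alpha\leq\theta$, starting from $p_0=p$. Up to isomorphism there is a set of triples consisting of a map $A\to B$ in $I$, a small marked fibration $q$ over $B$, and a pullback square $q_A\to p_\alpha$ over $\pi$. Let $p_{\alpha+1}$ be the pushout of $\coprod q\leftarrow\coprod q_A\to p_\alpha$, taken over this set, and put $p'=p_\theta$.

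By the van Kampen properties, every $p_\alpha$ and every attached $q$ is a pullback of $p'$. The object $U'$ has a cell presentation whose cells are $U$ and the attached objects $B$. So $p'$ is small by (a). By Theorem \ref{fibrations}(i), applied to $E'\to g^*\tilde V$, it is a fibration and $p'\to\pi$ is a marking.

Property (i) holds for $A\to B$ in $I$, because $A\to U'$ factors through some $U_\alpha$ with $\alpha<\theta$. It then holds for inclusions with a cell presentation by maps in $I$, by extending the square over one cell at a time. For a retract of such an inclusion, pull $q$ back along the retraction, extend, and restrict.

For (ii), put $Y=a^*E'$, with its marking $w\colon Y\to(f^*\tilde V)_A$. As $v_A$ is a homotopy equivalence over $A$, there is a weak equivalence $u\colon Y\to Z_A$ such that $v_Au$ is homotopic to $w$ over $A$. Theorem \ref{fibrations}(ii) extends $u$ to $\bar u\colon\bar Y\to Z$, with $\bar Y\to B$ a small fibration. By homotopy extension in $\E/B$, the map $w$ extends to a map $\bar Y\to f^*\tilde V$ homotopic to $v\bar u$. This is a marking of $\bar Y\to B$ with base $f$, and (i) provides the lift.
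\end{proof}

\begin{lemma}\label{markings}
\textup{(``Extension of markings'')} Suppose that $\E$ is right proper and $\pi$ is univalent. If a fibration $q\colon Y\to B$ is a homotopy pullback of $\pi$ and $A\subseteq B$, then every marking of $q_A$ extends to a marking of $q$.
\end{lemma}

\begin{proof}
By right properness, the markings are exactly the squares which become cartesian in $\E_\infty$. In the model category of arrows, $q$ is cofibrant and $\pi$ is fibrant, so $q$ has a marking. By univalence, its restriction to $q_A$ is homotopic to the given marking. Now apply homotopy extension to the cofibration $q_A\to q$.
\end{proof}

\begin{proposition}\label{strictify}
Suppose that $\E$ is right proper and $\pi$ is univalent. Then in Proposition \ref{generic} the object $U'$ is fibrant, $g$ is a monomorphism in $\E_\infty$, and $p'$ is univalent. Moreover, $p'$ has realignment for the small fibrations which are homotopy pullbacks of $\pi$.
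\end{proposition}

\begin{proof}
Consider a lifting problem $(a,f)$ against $g$, with $A\to B$ in $J$. By right properness, the composite
\[ a^*E'\longrightarrow(f^*\tilde V)_A\longrightarrow f^*\tilde V \]
is a weak equivalence. Use (c) to factor $a^*E'\to B$ as a trivial cofibration $a^*E'\to Z$ followed by a small fibration. The composite above extends to a map $Z\to f^*\tilde V$ over $B$, which is a weak equivalence. So the problem has a solution by Proposition \ref{generic}(ii). Thus $g$ is a fibration and $U'$ is fibrant.

Next, the first projection $U'\times_VU'\to U'$ is a trivial fibration. Indeed, a lifting problem against it is a lifting problem against $g$ with $f=gb$ for some $b\colon B\to U'$, and we can take $Z=b^*E'$ in Proposition \ref{generic}(ii). Hence $g$ is a monomorphism in $\E_\infty$. As $p'$ is the homotopy pullback of $\pi$ along $g$, it is univalent.

Finally, let $q$ be a small fibration which is a homotopy pullback of $\pi$. A pullback square $q_A\to p'$ induces a marking of $q_A$. Extend this marking to $q$ by Lemma \ref{markings}, and apply Proposition \ref{generic}(i).
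\end{proof}

\section{Right adjoints that lift equivalences}

Univalence only concerns the equivalences between families. The result of this section recovers all maps from them.

\begin{theorem}\label{cores}
Let $F\colon\C\to\D$ be a right adjoint between presentable $\infty$-categories. Suppose that $F$ is essentially surjective, and that every equivalence $FA\to FB$ is homotopic to the image of an equivalence $A\to B$. Then $F$ is an equivalence.
\end{theorem}

\begin{remark}
Preservation of limits alone would not suffice. Consider complete lattices, first with the maps preserving all meets and joins, and then with the maps preserving all meets. The inclusion of the first category in the second preserves limits and is bijective on objects and on isomorphisms, but it is not full.
\end{remark}

\begin{proof}[Proof of the Theorem]
\emph{Step 1: $F$ is conservative.} Suppose that $F$ inverts $f\colon A\to B$. For a set $S$, let $P_S$ be the $S$-fold fibre power of $A$ over $B$. Then $FP_S\simeq FB$, so $P_S\simeq B$. If $\Phi$ is a fibre of $\Map(T,A)\to\Map(T,B)$, then $\Phi^S$ is a fibre of $\Map(T,P_S)\to\Map(T,B)$. The homotopy sets and groups of $\Phi^S$ therefore have cardinalities bounded independently of $S$. So $\Phi$ is empty or contractible, and $f$ is a monomorphism.

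The subobjects of $B$ form a set. Let $B_0$ be the intersection of those whose inclusion is inverted by $F$. Then $F$ inverts $B_0\to B$, and inverts the inclusion of no proper subobject of $B_0$. But $B_0\simeq B$ by hypothesis, so $B$ has no such proper subobject either. Hence $f$ is an equivalence.

\emph{Step 2: the map from $M=\Map(A,B)$ to $M'=\Map(FA,FB)$ is an inclusion of components.} For $f,g\colon A\to B$, let $P(f,g)\to A$ be their equaliser. Its sections are the homotopies from $f$ to $g$. A homotopy $Ff\simeq Fg$ gives an equivalence $FP(f,f)\to FP(f,g)$ over $FA$, which we lift to $\C$. Using the canonical section of $P(f,f)$, we obtain a composite
\[ A\longrightarrow P(f,f)\longrightarrow P(f,g)\longrightarrow A \]
which is inverted by $F$. By Step 1 it is an equivalence. So $P(f,g)\to A$ has a section, and $f\simeq g$. Thus $M\to M'$ is injective on $\pi_0$. Applied to the cotensor $B^{S^n}$, this shows that $M\to M'$ is injective on free homotopy classes of maps from $S^n$. Hence it is injective on all homotopy groups.

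For surjectivity on $\pi_n$, where $n\geq1$, choose a wedge $K$ of $n$-spheres and a pointed map $k\colon K\to(M',Ff)$ which is surjective on $\pi_n$. Let $G=A\times_BB^K$ be the pullback along $f$ of evaluation at the base point. Since $K$ is a suspension, $G$ is a group object over $A$, with unit $e\colon A\to G$, say. The map $k$ is a section $s$ of $FG\to FA$. Translation by $s$ is a self-equivalence of $FG$ carrying $Fe$ to $s$; lift it to $\tau\colon G\to G$. The composite of $\tau e$ with $G\to B^K$ is a map $k_0\colon K\to M$ whose image in $M'$ is freely homotopic to $k$. So $\pi_n(M,f_0)\to\pi_n(M',Ff_0)$ is surjective, where $f_0$ is the value of $k_0$ at the base point. As $Ff_0\simeq Ff$, we have $f_0\simeq f$. This completes Step 2.

\emph{Step 3: $F$ is full.} We may now regard $\C$ as a subcategory of $\D$ containing all objects and all equivalences. Call its maps \emph{good}. Choose an uncountable regular $\mu$ such that $\C$ and $\D$ are $\mu$-compactly generated and $F$ preserves $\mu$-filtered colimits. In both categories these colimits commute with countable limits. A diagram of good maps lies in $\C$, and its limit there is its limit in $\D$. So the projections are good, and by Step 2 a map into the limit is good if all its components are. The dual statements hold for $\mu$-filtered colimits.

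Fix $B$. For $\alpha<\mu$ let $B_\alpha=B^{[\alpha,\mu)}$ be the product of copies of $B$ indexed by the interval $[\alpha,\mu)$, and let $B^*=\colim_\alpha B_\alpha$ be the colimit along the projections. We claim that \emph{every} map $\psi\colon A\to B^*$ in $\D$ is good. Put $C_\alpha=A\times_{B^*}B_\alpha$, so that $A\simeq\colim_\alpha C_\alpha$. For $\alpha\leq\beta$ we have
\[ C_\alpha\simeq B^{[\alpha,\beta)}\times C_\beta, \]
and the two projections from a product are always good. Hence the transition maps $C_\alpha\to C_\beta$ are good. So is each coordinate of $C_\alpha\to B_\alpha$, and therefore this map itself. It follows that the composite $C_\alpha\to B_\alpha\to B^*$ is good. This composite is the restriction of $\psi$ to $C_\alpha$, so $\psi$ is good.

Now work in $\C$. The diagonal $B\to B_\alpha$ has a retraction, so $B$ is the limit of its \v{C}ech conerve
\[ N_\alpha^n=B_\alpha\sqcup_B\dots\sqcup_BB_\alpha\qquad(n+1\text{ copies}). \]
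Passing to the colimit over $\alpha$, we find that $B$ is the limit of a cosimplicial object $N^\bullet$ of $\C$ with $N^0=B^*$. Let $\varphi\colon A\to B$ be any map in $\D$. Each component $A\to N^n$ of $\varphi$ is a map $A\to B^*$ followed by a good map, so it is good by the claim. Hence $\varphi$ is good.
\end{proof}

\section{Univalent completion}

We can now state and prove the main results. The first concerns a single fibration, the second all small fibrations at once, and the third is the homotopical statement with no assumption on colimits.

\begin{theorem}\label{completion}
Let $\E$ be a right proper Cisinski model category, $\kappa$ an admissible cardinal, and $p\colon E\to U$ a small fibration. The following are equivalent.
\begin{enumerate}
\item[(i)] The groupoid $\G(p)$ is effective in $\E_\infty$.
\item[(ii)] The fibration $p$ is a homotopy pullback of a univalent fibration.
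\item[(iii)] There is a strict pullback square
\[ \xymatrix{ E\ar[r]\ar[d]_p & E'\ar[d]^{p'}\\ U\ar[r] & U' } \]
in which $U\to U'$ is a monomorphism, $U'$ is a fibrant model of $B\G(p)$, and $p'$ is a small univalent fibration with realignment for all its small homotopy pullbacks.
\end{enumerate}
If these hold and $p$ is universal, then $p'$ is strictly universal. Condition \textup{(ii)} holds for all fibrations if and only if all groupoids in $\E_\infty$ are effective; in particular it holds in every right proper Cisinski model topos.
\end{theorem}

\begin{theorem}\label{universes}
For a Cisinski model category $\E$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\E$ is right proper and is a model topos.
\item[(ii)] For every admissible $\kappa$, every $\kappa$-small fibration is a strict pullback, along a monomorphism, of a $\kappa$-small univalent fibration which has a fibrant base and has realignment for all $\kappa$-small fibrations.
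\item[(iii)] For arbitrarily large $\kappa$ there is a univalent fibration which has a fibrant base and has realignment for all $\kappa$-small fibrations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{recognition}
A presentable $\infty$-category $\C$ is an $\infty$-topos if and only if, for every map $p$, there is a univalent map of which both $p$ and the identity of the terminal object are pullbacks.
\end{theorem}

\begin{remark}
The clause about the terminal object cannot be omitted. In a complete lattice every map is univalent (compare \cite{GHK}), but a nontrivial lattice is not an $\infty$-topos. The lattice $\{0<1\}$ also shows that the condition on groupoids in Theorem \ref{completion} is strictly weaker than being an $\infty$-topos.

Every map in a presentable $\infty$-category is relatively $\kappa$-compact for arbitrarily large $\kappa$, since pullback functors are accessible. So Theorem \ref{recognition} shows that a presentable $\infty$-category with classifiers for relatively $\kappa$-compact maps, for all sufficiently large $\kappa$, is an $\infty$-topos. This is \cite[Theorem 6.1.6.8]{HTT} without the hypothesis that colimits are universal.
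\end{remark}

\begin{proof}[Proof of Theorem \ref{completion}]
The equivalence of (i) and (ii) and the last sentence are Proposition \ref{groupoids}, and (iii) clearly implies (ii). Assume (i). Represent the univalent map with base $B\G(p)$ by a fibration $\pi\colon\tilde V\to V$ with $V$ fibrant. By Lemma \ref{markings} with $A=\emptyset$, the fibration $p$ has a marking. Propositions \ref{generic} and \ref{strictify} give the required square, except that we only know $g\colon U'\to V$ to be a monomorphism in $\E_\infty$. But $U\to V$ factors through $g$. Hence so does the whole colimit cocone of $\G(p)$, and $g$ is an equivalence. If $p$ is universal, then every small fibration is a homotopy pullback of $p'$, and so a strict pullback by realignment.
\end{proof}

We prove Theorem \ref{recognition} next, because it is used for Theorem \ref{universes}.

\begin{proof}[Proof of Theorem \ref{recognition}]
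In an $\infty$-topos every member of a set of maps is a pullback of their coproduct, which is a pullback of a univalent map by Proposition \ref{groupoids}.

Conversely, assume the condition. We first show that any set of maps $p_s$ consists of pullbacks of one univalent map; for finite sets this device appears in \cite[Proposition 2.2]{Mar2}. Choose $\pi_s\colon\tilde V_s\to V_s$ having $p_s$ as a pullback, together with a point of $V_s$ over which the fibre is terminal. Using these points in all coordinates but one, we see that each $\pi_s$ is a pullback of $\prod_s\pi_s$. This product is in turn a pullback of a univalent map.

Now let $X=\colim_iX_i$ and consider
\[ F\colon\C_{/X}\longrightarrow\lim_i\C_{/X_i}. \]
Pullback functors are right adjoints, so $F$ is a right adjoint between presentable $\infty$-categories \cite[Theorem 5.5.3.18]{HTT}. On maximal subgroupoids it is the map $\Ob(X)\to\lim_i\Ob(X_i)$. For a univalent map with base $V$, this restricts to the equivalence
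\[ \Map(X,V)\longrightarrow\lim_i\Map(X_i,V) \]
between unions of components. By the previous paragraph, any two points of $\Ob(X)$ lie in $\Map(X,V)$ for some such $V$, and any point of $\lim_i\Ob(X_i)$ lies in $\lim_i\Map(X_i,V)$ for some such $V$. So $F$ satisfies the hypotheses of Theorem \ref{cores}, and is an equivalence. Hence $\C$ is an $\infty$-topos.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universes}]
Assume (i), and let $p$ be a small fibration. Up to isomorphism, the small fibrations over codomains of maps in $I$ form a set. As in the previous proof, these and $p$ are homotopy pullbacks of one univalent fibration $\pi$ with fibrant base. We claim that every small fibration $q\colon Y\to X$ has a marking. Since markings restrict along pullbacks, we may assume that $X$ has a cell presentation by maps in $I$. We construct compatible squares $q_{X_\alpha}\to\pi$ which are markings over each cell. By Theorem \ref{fibrations}(i), such a square is a marking of $q_{X_\alpha}$. It restricts to a marking over $A_\alpha$, and Lemma \ref{markings} extends this over $B_\alpha$, which defines the next square. At limit stages we take unions. This proves the claim, and (ii) follows from Propositions \ref{generic} and \ref{strictify}.

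By Lemma \ref{admissible}, (ii) implies (iii).

Assume (iii). We first prove right properness. Let $j\colon X\to X'$ be a trivial cofibration. The derived functor of $j^*$ is a right adjoint
\[ F\colon(\E/X')_\infty\longrightarrow(\E/X)_\infty \]
between presentable $\infty$-categories, and we check the hypotheses of Theorem \ref{cores}. A fibration over $X$ is small for some $\kappa$ as in (iii), so it is a strict pullback of a fibration with fibrant base $W$. The map $X\to W$ extends along $j$. So $F$ is essentially surjective.

Next, an equivalence between objects in the image of $F$ is represented by a weak equivalence $u\colon j^*Y_0\to j^*Y_1$ over $X$, where $Y_0$ and $Y_1$ are fibrations over $X'$. By Theorem \ref{fibrations}(ii), $u$ is the restriction of a weak equivalence $\bar Y\to Y_1$ between fibrations over $X'$. Replacing $Y_1$ by $\bar Y$, we may assume that $u$ is the identity. Choose $\tilde W\to W$ as in (iii), for a $\kappa$ such that $Y_0\to X'$ and $Y_1\to X'$ are small. By realignment, these are pullbacks of $\tilde W\to W$ by two squares which agree over $X$. Their bases define a map $X'\cup_XX'\to W$. Factor the codiagonal as a cofibration followed by a trivial fibration,
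\[ X'\cup_XX'\xrightarrow{(s_0,s_1)}C\xrightarrow{\ t\ }X'. \]
As $j$ is a trivial cofibration, so is $(s_0,s_1)$. So our map extends to $C\to W$. Let $Y\to C$ be the pullback of $\tilde W$. Then $Y_k=s_k^*Y$ for $k=0,1$, and the two inclusions $Y_k\to Y$ agree on $j^*Y_0=j^*Y_1$.

Regard $Y$ also as a fibration over $X'$, via $t$. The map $Y\to C\times_{X'}Y$ is a section of a trivial fibration, and hence is a weak equivalence between fibrations over $C$. Its pullback along $s_k$ is the inclusion $Y_k\to Y$, which is therefore a weak equivalence. Thus $Y_0\to Y\leftarrow Y_1$ is an equivalence in $(\E/X')_\infty$ which $F$ sends to the identity, as required.

By Theorem \ref{cores}, $F$ is an equivalence. So its counit $j^*Y\to Y$ is a weak equivalence for every fibration $Y\to X'$. Since trivial fibrations are stable under pullback, $\E$ is right proper. Finally, any fibration and the identity of the terminal object are strict pullbacks, and hence homotopy pullbacks, of one univalent fibration. By Theorem \ref{recognition}, $\E$ is a model topos.
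\end{proof}

\begin{remark}
For simplicial sets, Theorem \ref{completion} contains the theorem of \cite{BM} for every uncountable regular bound, and makes the completion of a universal fibration strictly universal. Theorem \ref{universes} applies to presheaves on any local test category \cite{Cis06}, where \cite{Cis14} treats the elegant case, and to Joyal's model structure on simplicial sheaves over any site \cite{Jar}. Every $\infty$-topos has a right proper Cisinski presentation \cite[Section 7]{GK}, so we also obtain a proof of the existence of Shulman's universes which needs no description of injective or local fibrations. We make no claim about closure of these universes under higher inductive types.
\end{remark}

\begin{remark}
Right properness is needed for strict universes with realignment, but not for the strict embedding of one fibration with fibrant base. Let $\E$ be any Cisinski model category, and let $p$ be a homotopy pullback of a univalent $\pi$, both being fibrations with fibrant base. Then $p$ has a marking. Choose an admissible $\kappa$ for which $p$ and $\pi$ are small. By Proposition \ref{generic}(ii), $g$ is a trivial fibration. So $p'$ is weakly equivalent to $\pi$, and is a univalent fibration with fibrant base of which $p$ is a strict pullback along a monomorphism.
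\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} B.~van den Berg and I.~Moerdijk, \emph{Univalent completion}, Math. Ann. 371 (2018); arXiv:1508.04021.

\bibitem{CRS} E.~Cavallo, E.~Riehl and C.~Sattler, \emph{Directed univalence for simplicial objects in an $\infty$-topos}, arXiv:2607.02420.

\bibitem{Cis06} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).

\bibitem{Cis14} D.-C.~Cisinski, \emph{Univalent universes for elegant models of homotopy types}, arXiv:1406.0058.

\bibitem{GHK} M.~Gavrilovich, A.~Hasson and I.~Kaplan, \emph{The univalence axiom in posetal model categories}, arXiv:1111.3489.

\bibitem{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. 29 (2017); arXiv:1208.1749.

\bibitem{GSS} D.~Gratzer, M.~Shulman and J.~Sterling, \emph{Strict universes for Grothendieck topoi}, arXiv:2202.12012.

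\bibitem{Jar} J.~F.~Jardine, \emph{Local homotopy theory}, Springer, 2015.

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. 23 (2021).

\bibitem{LS} S.~Lack and P.~Soboci\'nski, \emph{Toposes are adhesive}, in: Graph Transformations, Lecture Notes in Comput. Sci. 4178, Springer, 2006.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mar1} Y.~Maruyama, \emph{Higher tripos theory}, arXiv:2610.27163.

\bibitem{Mar2} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, arXiv:2612.00624.

\bibitem{Pet} M.~Petrowitsch, \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, arXiv:2612.10708.

\bibitem{Sat} C.~Sattler, \emph{The equivalence extension property and model structures}, arXiv:1704.06911.

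\bibitem{Shu15} M.~Shulman, \emph{The univalence axiom for elegant Reedy presheaves}, Homology Homotopy Appl. 17 (2015).

\bibitem{Shu19} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, arXiv:1904.07004.

\bibitem{Ste} R.~Stenzel, \emph{Univalence and completeness of Segal objects}, arXiv:1911.06640.

\bibitem{Uem} T.~Uemura, \emph{Colimits in the $\infty$-category of $\infty$-topoi and \'etale morphisms}, arXiv:2506.10431.

\end{thebibliography}

\end{document}
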